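\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oeta}{\overline{\eta}}

\begin{document}
\title[Anomaly Cancellation without Modular Invariance]{Gravitational Anomaly Cancellation without Modular Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Han--Liu anomaly cancellation formulas for determinant line bundles, index gerbes and eta invariants. The underlying identity of characteristic forms is derived from a telescoping product and Liouville's theorem. Neither modular forms nor any result from the theory of elliptic functions is assumed. We also correct a power of $2$ in the coefficient of the signature operator.
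\end{abstract}

\maketitle

\section{Introduction}

Alvarez-Gaum\'e and Witten \cite{AW} computed the gravitational anomalies $\widehat I_{1/2}$, $\widehat I_{3/2}$ and $\widehat I_A$ of a Weyl fermion, a gravitino and a self-dual tensor field. They observed one linear relation in each of the dimensions $2$, $6$ and $10$:
\begin{gather}
-\widehat I_{1/2}+\widehat I_A=0,\label{aw2}\\
21\widehat I_{1/2}-\widehat I_{3/2}+8\widehat I_A=0,\label{aw6}\\
-\widehat I_{1/2}+\widehat I_{3/2}+\widehat I_A=0.\label{aw10}
\end{gather}

In families index theory, local and global anomalies are the curvature and the holonomy of a determinant line bundle \cite{BF,F}. In this setting Han and Liu \cite{HL} extended \eqref{aw2}--\eqref{aw10} to every fiber dimension $4k-2$. They found parallel formulas for Lott's index gerbe \cite{Lo} in dimension $4k-3$ and for reduced $\eta$-invariants in dimension $4k-1$. All these results come from one identity, going back to Liu \cite{Liu}, which writes a component of the $L$-form in terms of twisted $\Ah$-forms (Theorem \ref{main} below).

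There are two established routes to this identity. The proof in \cite{Liu,HL}, whose method remains in current use (see for instance \cite{LW}), is by modular invariance. It needs the transformation laws of the four theta functions, generators for two congruence subgroups, and the structure theorem for modular forms over $\Gamma^0(2)$. The older route is that of Landweber \cite{La} and Hirzebruch (see \cite{HBJ}), written for characteristic numbers. It uses the fact that Ochanine's elliptic genus \cite{O} is a polynomial in two parameters $\delta,\varepsilon$ and becomes the signature at $\delta=\varepsilon=1$. Its difficulty lies in the product formula for that genus, due to Chudnovsky--Chudnovsky \cite{CC} and Zagier \cite{Z}. One constructs an elliptic function on a period lattice, derives its differential equation, matches it with an infinite product, and identifies $\delta$ and $\varepsilon$ with theta constants.

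We keep the specialization $\delta=\varepsilon=1$ of Landweber and Hirzebruch, and replace those four steps by one short computation with the product itself. Put $p=q^{1/2}$. The squared product defines a function $G(z)$, and telescoping gives $G(z)G(pz)=\varepsilon$. Hence
\[
G+\frac{\varepsilon}{G}-\Big(\frac{zG'}{2G}\Big)^2
\]
is invariant under the half-period shift $z\mapsto pz$. Up to this shift there is a single possible pole, and it cancels. So the expression is constant, and its value at $z=-1$ is $2\delta$, already in the required theta form. The resulting differential equation is Jacobi's classical one, and arguing by Liouville's theorem is also classical. What we contribute is this direct derivation, which makes the whole proof self-contained and treats all dimensions at once. It occupies Sections \ref{prelim} and \ref{pfmain}. The passage from forms to operators then uses the same index theorems as \cite{HL}.

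One correction is necessary. In \cite{HL} the signature operator appears with coefficient $1$. The correct coefficient is $2$ in dimensions $4k-2$ and $4k-1$, and $4$ in dimension $4k-3$. Remark \ref{factor} locates the discrepancy and gives a counterexample to the printed coefficient. All other coefficients are unchanged, as are the cohomological formulas and the relations \eqref{aw2}--\eqref{aw10}.

\section{Results}

Section \ref{setting} fixes notation and states the identity of forms. Its consequences for families of operators are listed in Sections \ref{det}--\ref{eta}.

\subsection{Geometric Settings}\label{setting}

Let $M\to Y$ be a smooth fiber bundle with connected base and closed fibers $Z$ of dimension $n$. Suppose that the vertical tangent bundle $TZ$ is oriented and spin. A metric on $TZ$ and a horizontal distribution determine a Euclidean connection $\nabla^Z$ on $TZ$ \cite{B}. All characteristic forms below are those of the connections induced by $\nabla^Z$, and $\{\omega\}^{(j)}$ is the component of degree $j$ of a form $\omega$.

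Put $l=[n/2]$. Let $\pm x_1,\dots,\pm x_l$ be the formal Chern roots of $T_\CC Z=TZ\otimes\CC$, together with $0$ if $n$ is odd. Thus a symmetric polynomial in the $x_i^2$ stands for a polynomial in the Pontryagin forms. Set
\[
\Ah=\prod_{i=1}^l\frac{x_i/2}{\sinh(x_i/2)},\qquad L=\prod_{i=1}^l x_i\coth x_i .
\]

Write $p=q^{1/2}$ and $\widetilde T=T_\CC Z-n$. With $S_t$ and $\Lambda_t$ the total symmetric and exterior powers, let
\[
\Theta_2=\bigotimes_{j\ge1}S_{p^{2j}}(\widetilde T)\otimes\bigotimes_{j\ge1}\Lambda_{-p^{2j-1}}(\widetilde T)=1-\widetilde T\,p+\cdots .
\]
The coefficients are virtual bundles with connection. Define
\begin{gather*}
\theta_1=2p^{1/4}\prod_{j\ge1}(1-p^{2j})(1+p^{2j})^2,\qquad
\theta_3=\prod_{j\ge1}(1-p^{2j})(1+p^{2j-1})^2,\\
\delta=-\tfrac18(\theta_1^4+\theta_3^4),\qquad \varepsilon=\tfrac1{16}\theta_1^4\theta_3^4 .
\end{gather*}
The last two series are called $\delta_2,\varepsilon_2$ in \cite{HL}. Both $8\delta=-1-24p+\cdots$ and $\varepsilon=p+\cdots$ lie in $\ZZ[[p]]$.

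Fix $k\ge1$ and put $m=[k/2]$. Since $(8\delta)^{k-2r}\varepsilon^r=\pm p^r+\cdots$, the congruence
\begin{equation}\label{defb}
\Theta_2\equiv\sum_{r=0}^m b_r\,(8\delta)^{k-2r}\varepsilon^r\pmod{p^{m+1}}
\end{equation}
determines $b_0,\dots,b_m$ as integral combinations of the coefficients of $\Theta_2$. Put
\[
W_k=\sum_{r=0}^m8^{k-2r}b_r .
\]
In the notation of \cite{HL}, $W_k$ is $8\sum_r2^{6m-6r}b_r(T_\CC Z)$ for $k=2m+1$, and $\sum_r2^{6m-6r}z_r(T_\CC Z)$ for $k=2m$. The first two coefficients of \eqref{defb} give $b_0=(-1)^k$ and, for $k\ge2$, $b_1=(-1)^{k+1}(\widetilde T+24k)$. Hence
\begin{equation}\label{low}
W_1=-8,\qquad W_2=16-\widetilde T,\qquad W_3=64+8\widetilde T .
\end{equation}

\begin{theorem}\label{main}
For all $n$ and all $k\ge 1$, the following identity of differential forms holds:
\[
\{L\}^{(4k)}=\{\Ah\,\ch(W_k)\}^{(4k)} .
\]
\end{theorem}

The proof applies equally to any Euclidean vector bundle with connection in place of $TZ$.

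For a Hermitian bundle $V$ with unitary connection, let $D^Z\otimes V$ be the family of Dirac operators twisted by $V$. The curvatures and $\eta$-invariants attached to it below are additive in $V$, and we extend them linearly to virtual bundles. Let $F$ be the spinor bundle of $TZ$, of rank $2^l$. With the conventions of \cite{HL}, $D^Z\otimes F$ is the family signature operator $D^Z_{sig}$ for even $n$, and the family odd signature operator $B^Z_{sig}$ for odd $n$. From $\ch(F)=\prod_i2\cosh(x_i/2)$ we get $\Ah\,\ch(F)=2^l\prod_i(x_i/2)\coth(x_i/2)$, and so
\begin{equation}\label{norm}
\{L\}^{(4k)}=2^{2k-l}\{\Ah\,\ch(F)\}^{(4k)} .
\end{equation}

\subsection{Determinant Line Bundles and Anomaly Cancellation Formulas}\label{det}

For even $n$, let $\cL_{D^Z\otimes V}$ be the determinant line bundle with its Bismut--Freed connection \cite{BF}, and let $R^{\cL_{D^Z\otimes V}}$ be its curvature.

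\begin{theorem}\label{local}
If $n=4k-2$, then
\[
2R^{\cL_{D^Z_{sig}}}-\sum_{r=0}^m8^{k-2r}R^{\cL_{D^Z\otimes b_r}}=0 .
\]
\end{theorem}

A $\ZZ/N$ surface $(\Sigma,S)$ is a compact oriented surface whose boundary is identified with $N$ copies of a closed oriented $1$-manifold $S$. Gluing these copies together gives a space $\overline\Sigma$ with a fundamental class mod $N$. For a smooth map $f:\overline\Sigma\to Y$, define two elements of $\mathbf R/\ZZ$ by
\[
\rho(V)=\frac{\sqrt{-1}}{2\pi}\ln\operatorname{hol}_{f^*\cL_{D^Z\otimes V}}(S),\qquad
c(V)=c_1(f^*\cL_{D^Z\otimes V})[\overline\Sigma],
\]
where $\ZZ/N$ is identified with $\frac1N\ZZ/\ZZ$.

\begin{theorem}\label{global}
If $n=4k-2$, then for every such $(\Sigma,S)$ and $f$,
\[
2\rho(F)-\sum_{r=0}^m8^{k-2r}\rho(b_r)\equiv2c(F)-\sum_{r=0}^m8^{k-2r}c(b_r)\pmod 1 .
\]
\end{theorem}

\begin{corollary}\label{lowdet}
For $n=2$, $6$, $10$ respectively,
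\begin{gather*}
2R^{\cL_{D^Z_{sig}}}+8R^{\cL_{D^Z}}=0,\\
2R^{\cL_{D^Z_{sig}}}+R^{\cL_{D^Z\otimes T_\CC Z}}-22R^{\cL_{D^Z}}=0,\\
2R^{\cL_{D^Z_{sig}}}-8R^{\cL_{D^Z\otimes T_\CC Z}}+16R^{\cL_{D^Z}}=0 .
\end{gather*}
These are the relations \eqref{aw2}--\eqref{aw10}.
\end{corollary}

\begin{remark}\label{factor}
The factor $2^{2k-l}$ of \eqref{norm} is omitted in \cite{HL}. There the form $\widehat L$ is defined by the series $x/\tanh(x/2)$ in (3.6), but computed with $x/\tanh x$ in (3.9). In degree $4k$ the two agree when the rank is $4k$, but not for the ranks in question. The printed formulas are correct if their signature term is read as coming from $\int_ZL$. This is how that term is used in the comparison with \cite{AW}.

For the signature operator itself the factor cannot be dropped. If $n=2$, then $\{\Ah\,\ch(F)\}^{(4)}=x_1^2/6$ and $\{\Ah\}^{(4)}=-x_1^2/24$. By Theorem \ref{bf} below, $R^{\cL_{D^Z_{sig}}}=-4R^{\cL_{D^Z}}$. The printed relation $R^{\cL_{D^Z_{sig}}}=-8R^{\cL_{D^Z}}$ would therefore force $\int_Zx_1^2=0$. But Atiyah's surface bundles over surfaces \cite{At} have $\int_Y\int_Zx_1^2=3\operatorname{sign}(M)\ne0$. Restrict such a bundle to a disc on which $\int_Zx_1^2\ne0$. There $TZ$ is spin, and we obtain a counterexample. Our coefficient agrees with the rank-dependent power of $2$ in \cite[Theorem 1]{Liu}.
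\end{remark}

\subsection{Index Gerbes and Anomaly Cancellation Formulas}

For odd $n$, let $R^{\cG_{D^Z\otimes V}}$ be the curvature $3$-form of the index gerbe \cite{Lo}. Square brackets denote de Rham classes.

\begin{theorem}\label{gerbe}
If $n=4k-3$, then
\[
4R^{\cG_{B^Z_{sig}}}-\sum_{r=0}^m8^{k-2r}R^{\cG_{D^Z\otimes b_r}}=0 .
\]
\end{theorem}

\begin{theorem}\label{coh}
If $n=4k-3$, then
\[
\sum_{r=0}^m8^{k-2r}\big[R^{\cG_{D^Z\otimes b_r}}\big]=0 .
\]
\end{theorem}

By \eqref{low}, for $n=1,5,9$ the total twisting bundle $W_k$ is $-8$, $21-T_\CC Z$ and $8T_\CC Z-8$ respectively.

\subsection{Results for $\eta$-invariants}\label{eta}

For odd $n$, let $\oeta=\frac12(\eta+\dim\ker)$ be the reduced $\eta$-invariant \cite{APS} of the fiberwise operators, viewed as a function on $Y$.

\begin{theorem}\label{etathm}
If $n=4k-1$, then the function
\[
\exp\Big\{2\pi\sqrt{-1}\Big(2\oeta(B^Z_{sig})-\sum_{r=0}^m8^{k-2r}\,\oeta(D^Z\otimes b_r)\Big)\Big\}
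\]
is constant on $Y$.
\end{theorem}

For $n=3,7,11$ the bundle $W_k$ is $-8$, $23-T_\CC Z$ and $8T_\CC Z-24$ respectively.

\section{Proofs}

\subsection{Preliminaries}\label{prelim}

Put
\[
P(z)=\prod_{j\ge1}\frac{1-p^{2j-1}z}{1-p^{2j}z},\qquad
\Phi(x)=\frac{x/2}{\sinh(x/2)}\cdot\frac{P(e^x)P(e^{-x})}{P(1)^2}.
\]
The function $\Phi$ is holomorphic in $(x,p)$ near $(0,0)$, even in $x$, and equal to $1$ at $x=0$. Its Taylor series lies in $\QQ[[p]][[x^2]]$. Since $S_t=1/\Lambda_{-t}$ and
\[
\ch\Lambda_t(\widetilde T)=\prod_{i=1}^l\frac{(1+te^{x_i})(1+te^{-x_i})}{(1+t)^2},
\]
we have
\begin{equation}\label{chtheta}
\Ah\,\ch(\Theta_2)=\prod_{i=1}^l\Phi(x_i).
\end{equation}

\begin{lemma}\label{ode}
$(x\Phi'-\Phi)^2=\Phi^4-2\delta x^2\Phi^2+\varepsilon x^4$.
\end{lemma}

\begin{proof}
By analyticity we may fix a real $p$ with $0<p<1$. Let
\[
G(z)=\frac{z}{(1-z)^2}\cdot\frac{P(z)^2P(1/z)^2}{P(1)^4},\qquad\text{so that}\qquad G(e^x)=\frac{\Phi(x)^2}{x^2}.
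\]
This function is meromorphic on $\CC^*$, and its zeros and poles lie in $p^{\ZZ}$. As $G(1/z)=G(z)$, we have $G'(-1)=0$.

From $\prod(1+p^j)=\prod(1-p^{2j})/(1-p^j)$ we get Euler's identity
\[
\prod_{j\ge1}(1+p^{2j})(1+p^{2j-1})(1-p^{2j-1})=1 .
\]
It turns the definitions of $\theta_1$ and $\theta_3$ into $\theta_3=P(-1)/P(1)$ and $\theta_1\theta_3=2p^{1/4}/P(1)^2$. Thus $G(-1)=-\theta_3^4/4$ and $\varepsilon=p/P(1)^8$.

The product $P(z)P(pz)$ telescopes to $1-pz$. Using this at $z$ and at $1/(pz)$, we find
\begin{equation}\label{inv}
G(z)G(pz)=\frac{pz^2}{(1-z)^2(1-pz)^2}\cdot\frac{(1-pz)^2(1-1/z)^2}{P(1)^8}=\varepsilon .
\end{equation}
So $z\mapsto pz$ interchanges $G$ and $\varepsilon/G$, and changes the sign of $zG'/G$. Therefore
\[
H=G+\frac{\varepsilon}{G}-\Big(\frac{zG'}{2G}\Big)^2
\]
satisfies $H(pz)=H(z)$. Its poles can lie only in $p^{\ZZ}$. But
\begin{equation}\label{H}
H(e^x)=\frac{\Phi^2}{x^2}+\frac{\varepsilon x^2}{\Phi^2}-\Big(\frac{\Phi'}{\Phi}-\frac1x\Big)^2
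\end{equation}
is bounded near $x=0$, because $\Phi=1+O(x^2)$. Hence $H$ has no pole at $1$, and by invariance it has none in $\CC^*$. It takes all its values on the compact annulus $p\le|z|\le1$, so the entire function $H(e^x)$ is bounded. By Liouville's theorem it is the constant
\[
H(-1)=-\tfrac14\theta_3^4-\tfrac14\theta_1^4=2\delta .
\]
Multiplying \eqref{H} by $x^2\Phi^2$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

For $s,t$ in a commutative $\QQ$-algebra, consider the equation
\begin{equation}\label{gen}
(x\Psi'-\Psi)^2=\Psi^4-2sx^2\Psi^2+tx^4,\qquad \Psi=1+a_1x^2+a_2x^4+\cdots .
\end{equation}
By Lemma \ref{ode}, $\Phi$ is a solution for $(s,t)=(\delta,\varepsilon)$. The series $\Psi=x\coth x$ is a solution for $(s,t)=(1,1)$, since it satisfies $x\Psi'-\Psi=x^2-\Psi^2$.

Give $s,t,a_j$ the weights $1,2,j$. In \eqref{gen} the coefficient of $x^{2j}$ is homogeneous of weight $j$. It contains $a_j$ only through $-2(2j-1)a_j$ on the left and $4a_j$ on the right. So $(4j+2)a_j$ is a universal polynomial of weight $j$ in $s,t,a_1,\dots,a_{j-1}$. By induction, every solution has $a_j=a_j(s,t)$ for fixed polynomials $a_j(s,t)\in\QQ[s,t]$ of weight $j$. Consequently
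\[
\Big\{\prod_{i=1}^l\Psi(x_i)\Big\}^{(4k)}=\sum_{r=0}^mh_r\,s^{k-2r}t^r
\]
for $4k$-forms $h_0,\dots,h_m$ independent of $s$ and $t$. Inserting the two solutions and using \eqref{chtheta}, we obtain
\begin{equation}\label{two}
\{L\}^{(4k)}=\sum_{r=0}^mh_r,\qquad
\{\Ah\,\ch(\Theta_2)\}^{(4k)}=\sum_{r=0}^mh_r\,\delta^{k-2r}\varepsilon^r .
\end{equation}
The series $\delta^{k-2r}\varepsilon^r$ has order exactly $r$ in $p$, so these $m+1$ series are linearly independent modulo $p^{m+1}$. Comparing the second equation with \eqref{defb} therefore gives
\[
h_r=8^{k-2r}\{\Ah\,\ch(b_r)\}^{(4k)} .
\]
The first equation in \eqref{two} is now the theorem. \qed

\subsection{Proofs of the Theorems in Sections \ref{det}--\ref{eta}}

Let
\[
I(V)=\int_Z\{\Ah\,\ch(V)\}^{(4k)},
\]
a form of degree $4k-n$ on $Y$. Theorem \ref{main} and \eqref{norm} give
\begin{equation}\label{int}
2^{2k-l}I(F)=\int_Z\{L\}^{(4k)}=\sum_{r=0}^m8^{k-2r}I(b_r).
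\end{equation}
Here $2^{2k-l}$ equals $2$ for $n=4k-2$ and $n=4k-1$, and equals $4$ for $n=4k-3$. It remains to quote the geometric meaning of $I(V)$ in each case.

\subsubsection{Even dimensional fibers}

Let $n=4k-2$.

\begin{theorem}[Bismut--Freed \cite{BF}]\label{bf}
$R^{\cL_{D^Z\otimes V}}=2\pi\sqrt{-1}\,I(V)$.
\end{theorem}

\begin{theorem}[Freed \cite{F}]\label{freed}
For a $\ZZ/N$ surface $(\Sigma,S)$ and $f:\overline\Sigma\to Y$,
\[
c(V)\equiv\frac1N\,\frac{\sqrt{-1}}{2\pi}\int_\Sigma f^*R^{\cL_{D^Z\otimes V}}+\rho(V)\pmod1 .
\]
\end{theorem}

Theorem \ref{local} is \eqref{int} multiplied by $2\pi\sqrt{-1}$. Next apply Theorem \ref{freed} to $V=F$ and to each $b_r$, and add the congruences with the integer coefficients $2$ and $-8^{k-2r}$. The curvature terms cancel by Theorem \ref{local}, which leaves Theorem \ref{global}.

The equations of Corollary \ref{lowdet} follow from Theorem \ref{local} and \eqref{low}. Up to a common constant, the anomalies of \cite{AW} are
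\[
\widehat I_{1/2}=I(\CC),\qquad \widehat I_{3/2}=I(T_\CC Z)-I(\CC),\qquad
\widehat I_A=-\tfrac18\int_Z\{L\}^{(4k)}=-\tfrac14I(F).
\]
After division by $2\pi\sqrt{-1}$, the three equations are thus \eqref{aw2}, \eqref{aw6} and \eqref{aw10} multiplied by $-8$, $-1$ and $-8$.

\subsubsection{Odd dimensional fibers}

\begin{theorem}[Lott \cite{Lo}]\label{lott}
If $n=4k-3$, then $R^{\cG_{D^Z\otimes V}}=I(V)$.
\end{theorem}

\begin{theorem}[Ebert \cite{Eb}]\label{ebert}
For an oriented bundle with closed odd dimensional fibers, the cohomology class of $\int_ZL$ is zero.
\end{theorem}

\begin{theorem}[Bismut--Freed \cite{BF}]\label{var}
If $n=4k-1$, then $\oeta(D^Z\otimes V)$ is a smooth function from $Y$ to $\mathbf R/\ZZ$, with differential $I(V)$.
\end{theorem}

For $n=4k-3$, Theorem \ref{lott} turns \eqref{int} into Theorem \ref{gerbe}. The middle term of \eqref{int} is exact by Theorem \ref{ebert}, which gives Theorem \ref{coh}.

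For $n=4k-1$, Theorem \ref{var} and \eqref{int} show that the $\mathbf R/\ZZ$-valued function
\[
2\oeta(B^Z_{sig})-\sum_{r=0}^m8^{k-2r}\oeta(D^Z\otimes b_r)
\]
has zero differential. It is constant on the connected manifold $Y$, which proves Theorem \ref{etathm}. \qed

\end{document}
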